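\documentclass[pra,onecolumn]{revtex4-2}
\usepackage{booktabs,amsmath,amssymb,amsthm,physics}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\ot}{\otimes}

\begin{document}

\title{The Limits of Bell Polygamy: Optimal System Sizes and Subsystems of Constant Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell nonlocality is polygamous when one $N$-party state violates the same Bell inequality in every subsystem of $N-k$ parties. The MABK inequalities achieve this with about $2.78k$ qubits, and the smallest possible size was known only for $k\le2$. Here we prove that, with two settings per party, the smallest size is exactly $N_k=2k+2$ for every $k$. It is attained by an explicit qubit state and two Pauli measurements, which also give hyper-polygamy with no additional qubits. With $s$ settings, we show that the fraction of parties that can be discarded is asymptotically $1-1/s$, and that qubits reach every smaller fraction with exponentially large violations. Finally, when the number of settings may grow, the subsystems need not grow at all. For every $N\geq72$, all $72$-party subsystems of the $N$-qubit Dicke state with $47$ excitations violate one Bell inequality.
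\end{abstract}

\maketitle

\section{Introduction}

The violation of a Bell inequality rules out local realism and underlies device-independent quantum information~\cite{Bell,review}. In the simplest scenario it is monogamous: an observer cannot violate the CHSH inequality with two partners using the same measurements~\cite{mono}. Larger groups behave differently. Cie\'sli\'nski \emph{et al.}~\cite{poly} showed that for $N\ge4$ all $(N-1)$-party subsystems of an $N$-qubit state can violate a two-setting inequality at once. Larger violations for $N=4$ and tests on quantum hardware were reported in~\cite{Batle}.

Angl\`es Munn\'e, Cie\'sli\'nski, W\'ojcik and Laskowski~\cite{source} extended this to $k$ discarded parties and called the effect $k$-polygamy. Their construction uses the Mermin-Ardehali-Belinskii-Klyshko (MABK) inequalities~\cite{MABK}, and the size it requires grows numerically as $2.78k$. They lowered the size to six for $k=2$ by linear programming. They also introduced $K$-hyper-polygamy, in which one state is $k$-polygamous for all $k\le K$, and computed the sizes needed by MABK inequalities for $K\le12$.

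A closely related quantity is the persistency of nonlocality under particle loss~\cite{BV,Barnea}. Brunner and V\'ertesi~\cite{BV} found states in which all pairs are nonlocal, but their local dimension grows with $N$. For qubits, Divi\'anszky \emph{et al.}~\cite{Div} placed the two-setting persistency of W states between $2N/5$ and $N/2$, and proved the upper bound for all symmetric states. Wie\'sniak~\cite{Wiesniak} estimated $0.482N$ for Dicke states by extrapolation. The many-body witnesses of Wagner \emph{et al.}~\cite{Wagner} are also relevant. For nearly polarized spins they need a squeezing factor of two with two settings, and arbitrarily little squeezing with many. They thus point to nonlocality in small fractions of a squeezed ensemble, although loss is not studied there.

In this work we determine how far polygamy extends. We first prove that the optimal two-setting size is $2k+2$ for all $k$. We then find the exact asymptotic threshold for any fixed number of settings. Next, we show that with enough settings a constant number of qubits stays nonlocal, however many are discarded. To our knowledge, this is the first family of qubit states with persistency of nonlocality $N-O(1)$. At the end we compare these results with the MABK construction and settle the optimal size for hyper-polygamy.

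\section{Optimal generalized polygamy}

Fix an $m$-party Bell inequality $\langle I\rangle\le L$ together with its measurements, so that $I$ is an operator. For a set $S$ of $m$ out of $N$ parties, let $I_S$ be this operator acting on the members of $S$ in increasing order. Following~\cite{source}, a state is $k$-polygamous, with $k=N-m$, if
\begin{equation}\label{eq:def}
\langle I_S\rangle>L\qquad\text{for all $S$ of size $m$.}
\end{equation}
We write $N_k$ for the least $N$ at which this is possible with two settings per party. The state $\ket{D_N^j}$ is the normalized Dicke state with $j$ excitations. All our inequalities and states will be permutation invariant, so it is enough to check one subsystem.

\begin{theorem}\label{thm:two}
For every $k\ge1$ one has $N_k=2k+2$. For all $N\ge2k+2$, $k$-polygamy is achieved by a pure $N$-qubit state with the settings $\sigma_z$ and $\sigma_x$.
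\end{theorem}

The lower bound is the known extension argument~\cite{ext,Div}. We include it in a form that assumes no symmetry of the state.

\begin{proposition}\label{prop:ceiling}
If Eq.~\eqref{eq:def} holds with at most $s$ settings per party, then $N\le s(m-1)$. This is true for any local dimension and any number of outcomes.
\end{proposition}

\begin{proof}
Suppose that $N\ge s(m-1)+1$. Set party $1$ aside and divide the next $s(m-1)$ parties into $m-1$ consecutive blocks of size $s$. In block $i$, assign the $s$ settings of position $i+1$ of $I$ to the members by a uniformly random bijection, independently for each block. Let all of them measure, and take the assignments and outcomes as a hidden variable.

This defines a local model for $m$ observers. Observer $i+1$ returns the outcome recorded for her setting in block $i$. Observer $1$ answers by the Born rule for the state of party $1$ conditioned on the hidden variable. For any choice of settings, the member whose outcome is used is uniform in each block, independently across blocks. The model therefore reproduces the average statistics of the $s^{m-1}$ sets $S$ made of party $1$ and one member of each block. The average of $\langle I_S\rangle$ over these sets is at most $L$, which contradicts Eq.~\eqref{eq:def}.
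\end{proof}

For $s=2$ and $m=N-k$ this gives $N\ge2k+2$. To attain the bound we use the known multipartite Hardy inequality~\cite{Hardy}. Let $P_0$ and $P_\pm$ project on $\ket0$ and $(\ket0\pm\ket1)/\sqrt2$, and put
\begin{equation}\label{eq:hardy}
H_m=P_0^{\ot m}-P_-^{\ot m}-\sum_{i=1}^mP_0^{\ot(i-1)}\ot P_+\ot P_0^{\ot(m-i)} .
\end{equation}
Local models obey $\langle H_m\rangle\le0$. Indeed, if all predetermined $\sigma_z$ outcomes are $0$, then either all $\sigma_x$ outcomes are $-$ or at least one is $+$. In both cases a negative term cancels the positive one.

We need a state for which the negative terms vanish whatever the discarded qubits hold. Take
\begin{equation}\label{eq:state}
\ket{\Psi_N^k}=\frac1{\sqrt{\mathcal N}}\sum_{j=0}^Na_j\binom Nj^{1/2}\ket{D_N^j},
\qquad
a_j=\sum_{i=0}^{k+1}(-2)^i\binom ji ,
\end{equation}
with $\mathcal N=\sum_j\binom Nja_j^2$. Every bit string of weight $j$ then has amplitude $a_j/\sqrt{\mathcal N}$. Two properties of $a_j$ matter. It is a polynomial in $j$ of degree $k+1$, and by the binomial theorem $a_j=(-1)^j$ for $0\le j\le k+1$.

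Evaluating the partial trace in the computational basis of the $k$ discarded qubits gives
\begin{equation}\label{eq:value}
\langle H_m\rangle=\frac1{\mathcal N}\sum_{j=0}^k\binom kj\left[a_j^2-\frac1{2^m}\Big(\sum_{i=0}^m(-1)^i\binom mia_{j+i}\Big)^2-\frac m2\,(a_j+a_{j+1})^2\right].
\end{equation}
The last term vanishes because the $a_j$ alternate up to $j=k+1$. The middle term is the square of an $m$-th finite difference of a polynomial of degree $k+1$. It vanishes when $m\ge k+2$, that is, when $N\ge2k+2$. What remains is
\begin{equation}
\langle H_m\rangle=2^k/\mathcal N>0,
\end{equation}
which proves Theorem~\ref{thm:two}.

For example, $k=2$ and $N=6$ give $(a_0,\dots,a_6)=(1,-1,1,-1,-15,-49,-111)$ and $\mathcal N=30144$. Table~\ref{tab} compares the optimal sizes with those of~\cite{source}.

\begin{table}[h]
\caption{\label{tab}Number of qubits needed for $k$-polygamy with two settings. The MABK row is taken from~\cite{source}.}
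\begin{tabular}{c|cccccccccccc}
\toprule
$k$&1&2&3&4&5&6&7&8&9&10&11&12\\
\hline
MABK&5&7&10&12&15&18&21&23&26&29&32&35\\
optimal&4&6&8&10&12&14&16&18&20&22&24&26\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Optimal fraction for any number of settings}

By Proposition~\ref{prop:ceiling}, polygamy with $s$ settings requires $m/N>1/s$. Qubits reach this limit asymptotically, and they do so with large violations.

\begin{theorem}\label{thm:s}
Let $s\ge2$ and $1/s<\eta\le1$. There exist $\kappa>0$, a qubit state $\ket\chi$ and $s$ projective qubit measurements with the following property. For all $N$ and all $\eta N\le m\le N$, the normalized state proportional to $\ket0^{\ot N}+\ket\chi^{\ot N}$ gives a value of at least $(e^{\kappa N}-3)/4$, in every $m$-party subsystem, to one Bell expression with local bound $1$.
\end{theorem}

The inequality has the product form of the MABK inequalities. The measurements are nearly aligned, as in Eberhard's test~\cite{Eberhard}, but their angles lie on $s$ well separated scales.

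\begin{proof}
Put $\tau=\eta s$ and choose $g$ with $1<g<\tau$. Choose $0<\lambda<1$ so small that
\begin{equation}\label{eq:lambda}
\frac1{(1-\lambda)^2}+\frac{g^2\lambda^2}{4(1-\lambda^2)}\le g .
\end{equation}
Let $n_x\in\{0,1\}$ be a party's outcome for setting $x=1,\dots,s$, and define
\begin{equation}
o=1-\sum_{x=1}^sb_xn_x,\qquad b_x=i\lambda^x+\frac g2\lambda^{2x}.
\end{equation}
For predetermined outcomes write $D=\sum_x\lambda^xn_x$ and $Q=\sum_x\lambda^{2x}n_x$. Then $|o|^2=1-gQ+g^2Q^2/4+D^2$. Comparing $D$ with its largest term gives $D^2\le Q/(1-\lambda)^2$, and also $Q\le\lambda^2/(1-\lambda^2)$. Equation~\eqref{eq:lambda} therefore implies $|o|\le1$. Hence, for any phase $\varphi$, local models satisfy
\begin{equation}\label{eq:product}
\mathrm{Re}\,\big(e^{i\varphi}\langle o^{(1)}\cdots o^{(m)}\rangle\big)\le1 .
\end{equation}
Each term in the expansion of the product contains at most one setting per party, so this is a Bell inequality.

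For small $\varepsilon>0$, let the outcome $n_x=1$ correspond to the projector on $\ket{\phi_x}$, where
\begin{equation}
\ket{\phi_x}=\frac{\varepsilon\ket0+\lambda^x\ket1}{\sqrt{\varepsilon^2+\lambda^{2x}}},
\qquad\text{and take}\qquad
\ket\chi=\frac{\ket0-i\tau\varepsilon\ket1}{\sqrt{1+\tau^2\varepsilon^2}} .
\end{equation}
The variable $o$ is represented by $O=\openone-\sum_xb_x\ketbra{\phi_x}$. Write $\omega=\braket{\chi}{0}>0$, $R_+=\mel{\chi}{O}{0}/\omega$ and $R_-=\mel{0}{O}{\chi}/\omega$. Direct evaluation gives
\begin{equation}
R_\pm=1-\varepsilon^2\sum_xb_x\frac{1\pm i\tau\lambda^x}{\varepsilon^2+\lambda^{2x}} .
\end{equation}
Since $\mathrm{Re}[b_x(1\pm i\tau\lambda^x)]=\lambda^{2x}(g/2\mp\tau)$, all settings contribute equally to the leading order:
\begin{equation}
\ln|R_\pm|=s\varepsilon^2(\pm\tau-g/2)+O(\varepsilon^4),\qquad\ln\omega=-\tau^2\varepsilon^2/2+O(\varepsilon^4).
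\end{equation}
We can thus fix $\varepsilon$, independently of $N$, so that $|R_-|<1<|R_+|$ and
\begin{equation}
\kappa:=\eta\ln|R_+|+\ln\omega=\tfrac12\tau(\tau-g)\varepsilon^2+O(\varepsilon^4)>0 .
\end{equation}
In the state of the theorem,
\begin{equation}
\langle O^{\ot m}\rangle=\frac{\omega^NR_+^m+\omega^NR_-^m+\mel{0}{O}{0}^m+\mel{\chi}{O}{\chi}^m}{2+2\omega^N}.
\end{equation}
For $m\ge\eta N$, the first term of the numerator has modulus at least $e^{\kappa N}$. The second has modulus at most $1$. So do the last two, because the expectation of $O$ in a single-qubit state is a convex combination of classical values of $o$. The denominator is at most $4$, and a suitable $\varphi$ in Eq.~\eqref{eq:product} completes the proof.
\end{proof}

\subsection{Polygamy in subsystems of constant size}

In Theorem~\ref{thm:s} the subsystems still contain a fixed fraction of the parties. Proposition~\ref{prop:ceiling} leaves room for much smaller ones if the number of settings grows with $N$. We now show that a constant size is enough.

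\begin{theorem}\label{thm:const}
For every $N\ge72$ there is a $72$-party Bell inequality that is violated in all $\binom N{72}$ subsystems of $\ket{D_N^{47}}$. All parties use the same set of projective qubit measurements, and the number of settings is bounded by a polynomial in $N$.
\end{theorem}

We split the subsystem into two groups of $36$ parties. Their settings are arranged so that the probability of one joint outcome has an almost exact zero, despite the discarded qubits. We then prove that a local model cannot grow away from this zero as fast as the quantum probability does. Related obstructions are known for communication: de Gois, Santos and Vieira~\cite{deGois} showed that the correlations of maximally entangled ququarts have no exact simulation with finite communication. Here the state is mixed and the zeros are only approximate, so we need a quantitative inequality. It takes the form of a corruption bound from communication complexity~\cite{Razborov}.

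Throughout this subsection, the constants $c_i$, $C_i$ and those implied by $O(\cdot)$ are positive and absolute. In particular, they do not depend on $N$.

\emph{Quantum probabilities.} A setting is a number $\theta\in\mathbb C$. We say that a party clicks if it obtains the outcome $\bra\theta=(\theta\bra0+\bra1)/\sqrt{1+|\theta|^2}$. For $72$ settings write $\prod_i(t+\theta_i)=\sum_jh_jt^j$. If the discarded qubits hold $n$ excitations, the tested ones hold $47-n$. The probability that all $72$ parties click is therefore
\begin{equation}
P=\prod_i\frac1{1+|\theta_i|^2}\;\sum_{n=0}^{47}\frac{\binom{N-72}n}{M}\,|h_{47-n}|^2,\qquad M=\binom N{47}.
\end{equation}
By Vandermonde's identity, $\binom{N-72}n\le M$ for these $n$. If all $|\theta_i|\le2$, it follows that
\begin{equation}\label{eq:Pbounds}
\frac{|h_{47}|^2}{5^{72}M}\le P\le\sum_{j=0}^{47}|h_j|^2 .
\end{equation}

\emph{Settings.} Let $\mathbb D$ be the set of vectors in $\mathbb C^{12}$ whose components, indexed by $0,\dots,11$, have modulus at most $1$. The settings of a group are labeled by $X=(w,u,p)\in\Omega=\mathbb D^3$. For $0<\varepsilon<1$ put
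\begin{equation}\label{eq:f}
f_X(t)=t^{36}+\sum_{j=0}^{11}\Big(\varepsilon^{12+j}p_j\,t^{35-j}+\varepsilon^{46-j}u_j\,t^{12+j}+\varepsilon^{58+j}w_j\,t^{11-j}\Big).
\end{equation}
Factor $f_X(t)=\prod_{i=1}^{36}(t+\theta_i)$, with the $\theta_i$ in lexicographic order, and give setting $\theta_i$ to the $i$-th member of the group. Each $\theta_i$ is a Borel function of $X$. Since all coefficients have modulus at most $1$, Cauchy's root bound gives $|\theta_i|\le2$.

Let the second group use $X'=(w',u',p')$. Then the $h_j$ are the coefficients of $f_Xf_{X'}$, and we write $P(X,X')$ for the probability that everyone clicks. The products of terms in $f_Xf_{X'}$ fall into four classes.
\begin{enumerate}
\item The leading term times anything but a $w$ term, and the products $p_ip'_j$, have degree at least $48$.
\item The leading term times a $w_n$ term has degree $47-n$ and carries $\varepsilon^{58+n}$.
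\item The products $u_jp'_i$ and $u'_jp_i$ have degree $47-(i-j)\ge36$ and carry $\varepsilon^{58+i-j}$.
\item All others, of the types $uu$, $wp$, $wu$ and $ww$, carry at least $\varepsilon^{70}$.
\end{enumerate}
With the notation $(u\star p)_n=\sum_{j=0}^{11-n}u_jp_{j+n}$ we obtain
\begin{equation}\label{eq:h}
\begin{aligned}
h_{47-n}&=\varepsilon^{58+n}\,(w+w'+u\star p'+u'\star p)_n+O(\varepsilon^{70}),&&0\le n\le11,\\
h_j&=O(\varepsilon^{70}),&&0\le j\le35 .
\end{aligned}
\end{equation}

\emph{The inequality.} Let $e=(1,0,\dots,0)\in\mathbb C^{12}$ and $0\le\delta\le1/2$. For a bounded Borel function $F$ on $\Omega\times\Omega$, extended by zero outside, define
\begin{equation}\label{eq:G}
G_\delta[F]=\int F\big((z+\delta e-u\star p',\,u,\,p),\;(-z-u'\star p,\,u',\,p')\big)\,dz\,du\,du'\,dp\,dp' .
\end{equation}
Each variable runs over $\mathbb C^{12}$ with Lebesgue measure. This functional integrates $F$ over pairs $(X,X')$ with
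\begin{equation}\label{eq:support}
w+w'+u\star p'+u'\star p=\delta e .
\end{equation}
Its total mass is at most $\mathrm{vol}(\mathbb D)^5$. It is also at least some $c_0>0$, because all points whose coordinates have modulus at most $1/10$ contribute. The local bound is the following.

\begin{proposition}\label{prop:rect}
There is a constant $C_0$ such that, for all Borel functions $\alpha,\beta:\Omega\to[0,1]$ and all $0<\delta\le1/2$, the product $F(X,X')=\alpha(X)\beta(X')$ satisfies
\begin{equation}\label{eq:rect}
G_\delta[F]-C_0\,G_0[F]\le C_0\,\delta^{12}.
\end{equation}
\end{proposition}

\begin{proof}
Extend $\alpha$ and $\beta$ by zero. For $z\in\mathbb C^{12}$ and $p,p'\in\mathbb D$ set
\begin{equation}
A(z,p,p')=\int\alpha(z-u\star p',u,p)\,du,\qquad
B(z,p,p')=\int\beta(-z-u'\star p,u',p')\,du' .
\end{equation}
Then $G_\delta[F]=\int A(z+\delta e,p,p')B(z,p,p')\,dz\,dp\,dp'$. Both functions are nonnegative, bounded by $\mathrm{vol}(\mathbb D)$, and zero unless all $|z_n|\le13$. Their norms in $L^2(\mathbb C^{12}\times\mathbb D^2)$ are thus $O(1)$.

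First we show that $A$ and $B$ are smooth in the direction $e$. The argument is a version of the Plancherel identity for the Radon transform~\cite{Helgason}. Use Fourier transforms with kernel $\exp(-2\pi i\,\mathrm{Re}\sum_n\xi_nz_n)$. Let $\hat A$ be the transform of $A$ in $z$, and $\hat\alpha$ the transform of $\alpha$ in $(w,u)$. Substituting $w=z-u\star p'$ gives
\begin{equation}
\hat A(\xi,p,p')=\hat\alpha(\xi,T_\xi p',p),\qquad(T_\xi p')_j=\sum_{n=0}^{11-j}\xi_np'_{j+n}.
\end{equation}
The complex matrix $T_\xi$ is triangular with $\xi_0$ on the diagonal, so its real Jacobian is $|\xi_0|^{24}$. Let $\Delta$ be the forward difference in $z$ with step $\delta e$. Its Fourier multiplier has modulus at most $2\pi\delta|\xi_0|$. We extend the $p'$ integral to $\mathbb C^{12}$, change variables to $T_\xi p'$, and use Plancherel's theorem:
\begin{equation}\label{eq:smooth}
\|\Delta^{12}A\|_2^2\le(2\pi\delta)^{24}\int|\xi_0|^{24}\,|\hat\alpha(\xi,T_\xi p',p)|^2\,d\xi\,dp'\,dp=(2\pi\delta)^{24}\|\alpha\|_2^2 .
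\end{equation}
Hence $\|\Delta^{12}A\|_2=O(\delta^{12})$. The same holds for $B$, with $z\to-z$ and the roles of $p$ and $p'$ exchanged.

Next we use an elementary fact about sequences. For $x,y\in\mathbb R^{23}$, indexed by $0,\dots,22$, let $\Delta^{12}x\in\mathbb R^{11}$ be the vector of twelfth differences. With Euclidean norms,
\begin{equation}\label{eq:seq}
|x|\,|y|\le C_1\Big(\sum_{j=0}^{22}|x_jy_j|+|\Delta^{12}x|\,|y|+|x|\,|\Delta^{12}y|\Big).
\end{equation}
Both sides are homogeneous of degree one in each of $x$ and $y$. By compactness it suffices to show that the bracket is nonzero for unit vectors. If it vanished, $x_j$ and $y_j$ would be nonzero polynomials in $j$ of degree at most $11$. Together they would have at most $22$ zeros, while their product would vanish at $23$ points. This proves Eq.~\eqref{eq:seq}.

Finally, take $x_j=A(z+j\delta e,p,p')$ and $y_j=B(z+j\delta e,p,p')$, which are nonnegative. Use $x_1y_0\le|x||y|$ in Eq.~\eqref{eq:seq} and integrate over $z,p,p'$. Translation invariance in $z$ and the Cauchy-Schwarz inequality give
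\begin{equation}
G_\delta[F]\le23\,C_1\Big(G_0[F]+\|\Delta^{12}A\|_2\|B\|_2+\|A\|_2\|\Delta^{12}B\|_2\Big).
\end{equation}
The last two terms are $O(\delta^{12})$, which ends the proof.
\end{proof}

\emph{The violation.} Choose $\delta=\varepsilon^{47/4}$ with $\varepsilon$ small. On the pairs entering $G_0$, Eqs.~\eqref{eq:h} and~\eqref{eq:support} give $h_j=O(\varepsilon^{70})$ for all $j\le47$. On the pairs entering $G_\delta$ they give $h_{47}=\varepsilon^{279/4}\,(1+O(\varepsilon^{1/4}))$. By Eq.~\eqref{eq:Pbounds},
\begin{equation}
G_\delta[P]\ge\frac{c_1}M\,\varepsilon^{279/2},\qquad G_0[P]=O(\varepsilon^{140}),\qquad\delta^{12}=\varepsilon^{141}.
\end{equation}
Setting $\varepsilon=c_2M^{-2}$ with $c_2$ small enough, we find
\begin{equation}\label{eq:gap}
G_\delta[P]-C_0G_0[P]-C_0\delta^{12}\ge\varepsilon^{279/2}\Big(\frac{c_1}M-C_2\,\varepsilon^{1/2}\Big)\ge c_3M^{-280}>0 .
\end{equation}

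It remains to pass to finitely many settings. Round every $\theta_i$ to a nearest point of a square grid of spacing $\mu$, with a fixed rule for ties. Then $G_\delta-C_0G_0$ becomes a finite linear combination of probabilities that all $72$ parties click. For a deterministic local strategy, let $\alpha(X)$ and $\beta(X')$ indicate that all members of the respective group click on their rounded settings. These are Borel functions, so Proposition~\ref{prop:rect} bounds the combination by $C_0\delta^{12}$. By convexity, the bound holds for all local models.

The projector $\ketbra\theta$ is Lipschitz in $\theta$, and $G_\delta$ and $G_0$ have bounded mass. Rounding therefore changes the quantum value by $O(\mu)$. The violation in Eq.~\eqref{eq:gap} survives for $\mu=c_4M^{-280}$, which uses $O(M^{560})$ settings. All parties draw their settings from the same grid, and the state is symmetric. We may thus average the inequality over permutations of the $72$ parties without changing its quantum value. This proves Theorem~\ref{thm:const}.

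\section{Comparison with the MABK construction}

The MABK construction of~\cite{source} allows about $36\%$ of the parties to be discarded. Theorem~\ref{thm:two} raises this to $\lfloor N/2\rfloor-1$ parties, which no two-setting inequality can exceed. The bound refers to definition~\eqref{eq:def}, in which all subsystems test the same Bell operator. It does not apply if each subsystem may choose its own measurements, as in~\cite{BV}.

The violation at the optimal size is small, and MABK violations are larger where they exist. Theorem~\ref{thm:s} shows that weak violations are not forced at any fixed fraction below the limit. With two settings, every discarded fraction below $1/2$ allows a violation factor exponential in $N$. With three settings the same holds below $2/3$, and so on. White noise contributes at most $1$ in modulus to the left side of Eq.~\eqref{eq:product}, so the critical visibility decreases exponentially as well. The rate $\kappa$ becomes small close to the threshold.

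Theorem~\ref{thm:const} is a statement of principle. Its violation is tiny and its polynomial number of settings has a very high degree. Some polynomial growth is unavoidable, since Proposition~\ref{prop:ceiling} requires at least $N/71$ settings.

\section{Optimal $K$-hyper-polygamy}

A state is $K$-hyper-polygamous if it is $k$-polygamous for all $1\le k\le K$~\cite{source}. For two settings, Proposition~\ref{prop:ceiling} with $k=K$ requires $N\ge2K+2$. This size is sufficient.

Take the state $\ket{\Psi_N^K}$ of Eq.~\eqref{eq:state} with $N\ge2K+2$, and discard any $k\le K$ qubits. Equation~\eqref{eq:value} still applies, now with amplitudes $a_j$ of degree $K+1$. They alternate up to $j=K+1\ge k+1$, and $m=N-k\ge K+2$. Both negative terms vanish again, so
\begin{equation}
\langle H_{N-k}\rangle=2^k/\mathcal N>0\qquad\text{for all }0\le k\le K .
\end{equation}
The minimal size for $K$-hyper-polygamy is therefore exactly $2K+2$. For $K=2$ and $K=12$ this gives $6$ and $26$ qubits, compared with $7$ and $35$ in~\cite{source}. The settings $\sigma_z$ and $\sigma_x$ serve all subsystem sizes, and each inequality involves every member of its subsystem. At $N=2K+2$, every strict majority of the observers violates its Hardy inequality in the same experiment.

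The other two constructions are hyper-polygamous too. In Theorem~\ref{thm:s}, neither the state nor the settings depend on $m$. In Theorem~\ref{thm:const}, a larger subsystem violates the average of the inequality over its $72$-party subsets, which gives $K=N-72$.

\section{Conclusions}

We have found the exact limit of two-setting Bell polygamy. Both $k$-polygamy and $k$-hyper-polygamy first occur at $2k+2$ parties, and qubits with Pauli measurements suffice. With $s$ settings, the threshold for the fraction of parties that must be kept is $1/s$. When the number of settings is unrestricted, $72$ qubits of a Dicke state remain Bell nonlocal regardless of the size of the whole system.

Two questions remain open. For $s\ge3$ we have shown that the bound $N\le s(m-1)$ is tight only asymptotically, and the exact sizes are unknown. We also do not expect $72$ to be the smallest constant in Theorem~\ref{thm:const}. In particular, our method does not decide whether all pairs of an $N$-qubit state can be nonlocal for arbitrarily large $N$.

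\end{document}
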